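\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of Sublinear Rigidity for Lattices in Semisimple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple Lie group with finite centre and no compact factors. Grayevsky proved that a discrete subgroup $\La\leq G$ which sublinearly covers an irreducible lattice $\G\leq G$ is a lattice, under mild extra hypotheses. This note gives a one-page proof that treats all lattices at once. The spectral gap of $\G\backslash G$ shows that doubling the radius of a large ball in $\La\backslash G$ adds only an exponentially small fraction of its volume. No irreducibility or trivial-centre hypothesis is needed, and a small linear error is allowed in place of a sublinear one. A short proof of the spectral gap is included.
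\end{abstract}

\maketitle

\section{Introduction}

The proofs of quasi-isometric rigidity for non-uniform lattices by Schwartz~\cite{Schwartz}, Eskin~\cite{Eskin} and Dru\c{t}u~\cite{Drutu} end with a common step. One has a discrete subgroup $\La$ of a semisimple Lie group $G$ that comes boundedly close to every element of a lattice $\G$, and one must show that $\La$ is a lattice too. When quasi-isometries are replaced by Cornulier's sublinear biLipschitz equivalences (SBE)~\cite{Cornulier}, the distance from $\g\in\G$ to $\La$ is only known to be small compared with the size of $\g$. Grayevsky~\cite{Gra} showed that this still forces $\La$ to be a lattice, and named the phenomenon \emph{sublinear rigidity}. The purpose of this note is to give a short proof of his theorem.

\subsection{Main Results}

Throughout, $G$ is a connected real semisimple Lie group with finite centre and no compact factors, and $(X,x_0)$ is its pointed symmetric space. For $g,h\in G$ write $d(g,h):=d_X(gx_0,hx_0)$ and $|g|:=d(e,g)$.

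\begin{defn}
A subgroup $\La\leq G$ \emph{sublinearly covers} $\G\leq G$ if there is a function $u$ with $u(r)/r\to0$ as $r\to\infty$ such that $d(\g,\La)\leq u(|\g|)$ for all $\g\in\G$.
\end{defn}

\begin{theoremintro}[Sublinear Rigidity]\label{thm: main}
Let $\G\leq G$ be a lattice and $\La\leq G$ a discrete subgroup that sublinearly covers $\G$. Then $\La$ is a lattice. If $\G$ is uniform, so is $\La$.
\end{theoremintro}

In \cite{Gra} it is assumed in addition that $\G$ is irreducible, that $\La$ is irreducible when $\G$ has $\mathbb{Q}$-rank $1$, and that $G$ is centre-free when $\G$ has higher $\mathbb{Q}$-rank. The last two hypotheses are singled out there as possibly removable.

\subsubsection{Refinements}

Say that $\La$ \emph{$\eps$-linearly covers} $\G$ if there is $b\geq0$ such that
\begin{equation}\label{eq: cover}
d(\g,\La)\leq\eps|\g|+b\qquad\text{for all }\g\in\G.
\end{equation}
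A sublinear cover is an $\eps$-linear cover for every $\eps>0$: choose $b$ so that $u(r)\leq\eps r$ for $r\geq b$, and use $d(\g,\La)\leq|\g|$ when $|\g|<b$. Theorem~\ref{thm: main} is therefore contained in the following statement.

\begin{theoremintro}[$\eps$-Linear Rigidity, Theorems~\ref{thm: general} and~\ref{thm: uniform}]\label{thm: eps}
Let $\G\leq G$ be a lattice.
\begin{enumerate}
\item There is $\eps=\eps(G,\G)>0$ such that every discrete subgroup that $\eps$-linearly covers $\G$ is a lattice.
\item If $\G$ is uniform and $\eps<1$, every discrete subgroup that $\eps$-linearly covers $\G$ is a uniform lattice.
\end{enumerate}
\end{theoremintro}

The second item is due to Grayevsky, and so is the first for centre-free groups with property (T). In that case he obtains an $\eps$ that depends only on $G$, as does the present proof (Remark~\ref{rmk: T}). For non-uniform lattices without property (T), the results of \cite{Gra} require a sublinear error.

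\subsection{About the Proof}

The proof in \cite{Gra} has three cases. Groups with property (T) are handled by Leuzinger's gap for critical exponents~\cite{Leuzinger}, and uniform lattices by a direct geometric argument. Most of the work concerns lattices of $\mathbb{Q}$-rank $1$. There, a long study of horoballs that miss the $\La$-orbit leads to the arithmeticity criterion of Benoist--Miquel~\cite{BM} in higher real rank, and to the geometric finiteness criterion of Kapovich--Liu~\cite{KL} in real rank $1$. None of these results is used here, and neither is arithmeticity or the structure of cusps.

Instead, lift the ball of radius $4r$ in $\La\backslash G$ to a set $E\subset G$ near the identity. Multiply $E$ on the right by a random product $w$ of $Nr$ small elements, where $N$ is a large constant. The set $Ew$ has the same volume as $E$ and still embeds in $\La\backslash G$. Because the random walk on $\G\backslash G$ mixes exponentially fast, almost all of $Ew$ lies within $r$ of $\G$. Because the walk took only linearly many steps, the elements of $\G$ involved lie within $r$ of $\La$. So almost all of the ball of radius $4r$ in $\La\backslash G$ fits inside the ball of radius $2r$. The losses are summable over dyadic scales, and the total volume is finite.

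The one input is the spectral gap of $\G\backslash G$, a known fact about $\G$ alone~\cite{Bekka,BC}. Section~\ref{sec: gap} derives it from the Zassenhaus lemma, so the whole argument rests on textbook material.

The closest earlier argument that I know is Eskin's treatment of bounded covers, printed in \cite{Gra}. It also transfers recurrence from $\G\backslash G$ to $\La\backslash G$, but it averages over F\o lner sets of a parabolic subgroup and then applies a theorem of Mozes on invariant measures. Letting the running time depend on the starting point is familiar from drift criteria for Markov chains~\cite{MT}, and recurrence of random walks on $\G\backslash G$ is the subject of Eskin--Margulis~\cite{EM}. Corollary~\ref{cor: tail} is the standard passage from a spectral gap to concentration, as in Gromov--Milman~\cite{GM}. The proof of Theorem~\ref{thm: uniform} is a condensed form of Grayevsky's.

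\subsection{Possible Improvements and Related Work}

Other recent criteria for a discrete subgroup to be a lattice use the injectivity radius~\cite{FG,GLM} or almost invariant measures~\cite{GMSY}. The theorems of \cite{Gra} on self-SBE of lattices and on commensurability are separate from sublinear rigidity and are not reproved here.

The trivial subgroup $1$-linearly covers every lattice, so the range of $\eps$ in the second item of Theorem~\ref{thm: eps} cannot be enlarged. The constant in the first item comes from the spectral gap, and I make no attempt to optimize it.

\begin{question}
Does the first item of Theorem~\ref{thm: eps} hold for every $\eps<1$?
\end{question}

\subsection{Organization of Paper}

Section~\ref{sec: prelims} fixes notation and states the spectral gap. Sections~\ref{sec: general} and~\ref{sec: uniform} prove the two items of Theorem~\ref{thm: eps}. Section~\ref{sec: gap} proves the spectral gap, and a reader who accepts that published result can skip it.

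\section{Preliminaries}\label{sec: prelims}

\subsection{Balls and Measures}

The balls $B_r:=\{g\in G\mid |g|\leq r\}$, $r>0$, are compact symmetric neighbourhoods of $e$, and $B_rB_s\subset B_{r+s}$. Let $m$ be a Haar measure on $G$. It is bi-invariant. For a discrete subgroup $\Delta$, it induces a right $G$-invariant measure on $\Delta\backslash G$, and the projection preserves the measure of any Borel set on which it is injective. Fix a lattice $\G\leq G$, and normalize $m$ so that $Y:=\G\backslash G$ has measure $1$.

The volume of balls grows at most exponentially, and the $\G$-translates of a small identity neighbourhood are disjoint. Hence there are $\kappa=\kappa(G)>0$ and $C=C(\G)$ such that
\begin{equation}\label{eq: count}
\#(\G\cap B_{2R})\leq Ce^{\kappa R}\qquad\text{for all }R>0.
\end{equation}

\begin{rmk}
A left-invariant Riemannian metric on $G$ has all these properties and may be used in place of $d$. One may also allow $G$ to have finitely many components, since intersecting $\G$ and $\La$ with $G^\circ$ only changes the constant $b$ in \eqref{eq: cover}.
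\end{rmk}

\subsection{The Random Walk}

Let $\mu$ be the normalized restriction of $m$ to $B_1$. Its convolution power $\mu^{*n}$ is a probability measure supported in $B_n$. The group $G$ acts unitarily on $L^2(Y)$ by $\pi(w)f(y):=f(yw)$. Put $P:=\int\pi(w)\,d\mu(w)$, so that $P^n=\int\pi(w)\,d\mu^{*n}(w)$.

\begin{thm}[Spectral Gap]\label{thm: gap}
There is $\theta\in(0,1)$ such that $\|Pf\|_2\leq\theta\|f\|_2$ for every $f\in L^2(Y)$ with $\int_Y f=0$.
\end{thm}

This is equivalent to the absence of almost invariant vectors in the space $L^2_0(Y)$ of such functions \cite[Appendix G.4]{BHV}. In that form it is due to Bekka~\cite{Bekka}; see \cite[Theorem 1]{BC} for all Lie groups.

\section{Arbitrary Lattices}\label{sec: general}

Fix a positive integer $N$ with $e^{4\kappa}\theta^N\leq\theta$. This section proves the first item of Theorem~\ref{thm: eps} with an explicit constant.

\begin{thm}\label{thm: general}
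A discrete subgroup $\La\leq G$ that satisfies \eqref{eq: cover} with $\eps=\frac{1}{N+6}$ is a lattice.
\end{thm}

\paragraph{\textbf{Lattice Criterion.}}
Let $V(r)$ be the measure of the image of $B_r$ in $\La\backslash G$. This is a finite, positive, non-decreasing function of $r>0$, and $\La$ is a lattice exactly when $V$ is bounded.

\subsection{Points Far from \texorpdfstring{$\G$}{Gamma}}

Let $F_r:=\{g\in G\mid d(g,\G)>r\}$. This set is left $\G$-invariant. Let $\tau(r)$ be the measure of its image in $Y$.

\begin{lem}\label{lem: mixing}
For every Borel set $E\subset B_R$, every $r>0$ and every $n\geq1$,
\[
\left|\int m(Ew\cap F_r)\,d\mu^{*n}(w)-\tau(r)\,m(E)\right|\leq Ce^{\kappa R}\theta^n.
\]
\end{lem}

\begin{proof}
Define functions on $Y$ by $\varphi(\G g):=\mathbf{1}_{F_r}(g)$ and $\psi(\G g):=\#(\G g\cap E)$. Their integrals are $\tau(r)$ and $m(E)$. If $h,h'\in\G g\cap E$ then $h'h^{-1}\in\G\cap B_{2R}$, so $\psi\leq Ce^{\kappa R}$ by \eqref{eq: count}. Right invariance of $m$ and unfolding give
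\[
m(Ew\cap F_r)=\int_E\varphi(\G gw)\,dm(g)=\langle\pi(w)\varphi,\psi\rangle.
\]
The quantity to be bounded is thus $|\langle P^n(\varphi-\tau(r)),\psi\rangle|$. Since $\|\varphi-\tau(r)\|_2\leq1$, Theorem~\ref{thm: gap} bounds it by $\theta^n\|\psi\|_2\leq Ce^{\kappa R}\theta^n$.
\end{proof}

\begin{cor}\label{cor: tail}
There is a constant $C_1$ such that $\tau(r)\leq C_1\theta^r$ for all integers $r\geq2$.
\end{cor}

\begin{proof}
Apply the lemma with $E=B_1$ and $n=r-1$. For $w\in B_n$ the set $Ew$ lies in $B_r$ and so misses $F_r$. Hence $\tau(r)\,m(B_1)\leq Ce^{\kappa}\theta^{r-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: general}}

\begin{proof}
Let $r\geq\max\{2,b/\eps\}$ be an integer. Choose a Borel set $E\subset B_{4r}$ containing exactly one point of each coset $\La g$ that meets $B_{4r}$. This is possible because the projection to $\La\backslash G$ is locally injective. Then $m(E)=V(4r)$.

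Let $w\in B_{Nr}$, and let $g\in Ew$ be a point outside $F_r$. There is $\g\in\G$ with $d(g,\g)\leq r$, so $|\g|\leq 4r+Nr+r$. By \eqref{eq: cover},
\[
d(\g,\La)\leq\eps(N+5)r+b\leq\eps(N+6)r=r,
\]
and therefore $g\in\La B_{2r}$. The set $Ew$ injects into $\La\backslash G$, as $E$ does. It follows that the part of $Ew$ outside $F_r$ has measure at most $V(2r)$. Since $m(Ew)=V(4r)$, this means that
\[
V(4r)-V(2r)\leq m(Ew\cap F_r)\qquad\text{for every }w\in B_{Nr}.
\]
Integrate against $\mu^{*Nr}$. Lemma~\ref{lem: mixing}, Corollary~\ref{cor: tail} and the choice of $N$ give
\[
V(4r)-V(2r)\leq\tau(r)V(4r)+Ce^{4\kappa r}\theta^{Nr}\leq C_2\theta^r\,V(4r),
\]
where $C_2:=C_1+C/V(1)$. In other words,
\begin{equation}\label{eq: doubling}
V(2r)\geq(1-C_2\theta^r)\,V(4r).
\end{equation}
Take $k_0$ so large that $2^{k_0}\geq\max\{2,b/\eps\}$ and $\sum_{j\geq k_0}C_2\theta^{2^j}\leq\frac12$. Multiplying the inequalities \eqref{eq: doubling} for $r=2^{k_0},\dots,2^k$ yields $V(2^{k_0+1})\geq\frac12V(2^{k+2})$ for every $k\geq k_0$. So $V$ is bounded, and $\La$ is a lattice.
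\end{proof}

\begin{rmk}\label{rmk: T}
The constant $\eps$ depends only on $\kappa$ and $\theta$. If $G$ has property (T), then a direct sum of spaces $L^2_0(\G_i\backslash G)$ has no almost invariant vectors, whatever the lattices $\G_i$. In that case a single $\theta$, and hence a single $\eps=\eps(G)$, serves all lattices.
\end{rmk}

\section{Uniform Lattices}\label{sec: uniform}

The second item of Theorem~\ref{thm: eps} needs only the triangle inequality.

\begin{thm}\label{thm: uniform}
If $\G$ is uniform, a discrete subgroup $\La\leq G$ that satisfies \eqref{eq: cover} with $\eps<1$ is a uniform lattice.
\end{thm}

\begin{proof}
Write $G=\G B_D$. In a given coset in $\La\backslash G$, choose $g$ with $|g|$ minimal, so that $|g|=d(g,\La)$. Choose $\g\in\G$ with $d(g,\g)\leq D$. Then
\[
|g|\leq D+d(\g,\La)\leq D+\eps(|g|+D)+b,
\]
so $|g|\leq(2D+b)/(1-\eps)$. A fixed compact ball therefore maps onto $\La\backslash G$.
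\end{proof}

This completes the proof of Theorems~\ref{thm: main} and~\ref{thm: eps}.

\section{The Spectral Gap}\label{sec: gap}

This section proves Theorem~\ref{thm: gap}. The argument adapts Gelander's compactness proof of the Kazhdan--Margulis theorem~\cite{Gelander}, and its last step is Furstenberg's proof of Borel density~\cite{Furstenberg}. A quantitative proof, also based on small elements of stabilizers, was given by Gelander--Levit--Margulis~\cite{GLM}. I use the following classical lemma.

\begin{lem}[Zassenhaus, Kazhdan--Margulis; Theorem 8.16 in \cite{Raghunathan}]\label{lem: Zassenhaus}
There is an identity neighbourhood $\Omega\subset G$ such that, for every discrete subgroup $\Delta\leq G$, the set $\Delta\cap\Omega$ lies in a connected nilpotent Lie subgroup of $G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Suppose that there are unit vectors $f_n\in L^2_0(Y)$ with $\|Pf_n\|_2\to1$. From these I construct a non-zero solvable ideal of $\mf g:=\mathrm{Lie}(G)$.

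\medskip
\noindent\textbf{Step 1: almost invariant measures that escape to infinity.}
One has
\[
\iint\|\pi(v)f_n-\pi(w)f_n\|_2^2\,d\mu(v)\,d\mu(w)=2-2\|Pf_n\|_2^2\longrightarrow0.
\]
After passing to a subsequence, the integrand tends to $0$ almost everywhere. The Borel subgroup of those $g$ for which $\|\pi(g)f_n-f_n\|_2\to0$ then has positive measure, so it is open and equals $G$. Consequently $\|Pf_n-f_n\|_2\to0$. Also $f_n\to0$ weakly, since any weak limit point is $G$-invariant and has integral $0$.

For compact $Q\subset Y$, the operator $\mathbf{1}_QP$ has a bounded kernel on a probability space, so it is compact. Hence $\|\mathbf{1}_Qf_n\|_2\to0$. Let $\nu_n$ be the probability measure on $Y$ with density $|f_n|^2$. Then $\nu_n(Q)\to0$ for every compact $Q$. Moreover, for each $g\in G$, the total variation distance between $\nu_n$ and its $g$-translate is at most $2\|\pi(g)f_n-f_n\|_2$, which tends to $0$.

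\medskip
\noindent\textbf{Step 2: subspaces spanned by small elements.}
Choose a norm on $\mf g$ such that $\|Z\|\leq1$ implies $\exp Z\in\Omega$ and $\|\ad Z\|<\log2$. For $y\in Y$ and $t\in\mathbb{R}$, let $\G_y\leq G$ be the stabilizer of $y$, which is a conjugate of $\G$, and put
\[
W_t(y):=\mathrm{span}\{Z\in\mf g\mid \|Z\|\leq e^{-t},\ \exp Z\in\G_y\}.
\]
Let $\mathcal S$ be the set of non-zero subspaces $W\subset\mf g$ such that $\ad W$ preserves some complete flag of $\mf g_{\mathbb C}$. It is closed in the space $\mathrm{Gr}(\mf g)$ of all subspaces, because the flag variety is compact.

If $t\geq0$ and $W_t(y)\neq0$, then $W_t(y)\in\mathcal S$. Indeed, by Lemma~\ref{lem: Zassenhaus} and Lie's theorem, $\Ad(\G_y\cap\Omega)$ preserves a complete flag. For $\|Z\|\leq1$ the operator $\ad Z=\log\Ad(\exp Z)$ is a convergent power series in $\Ad(\exp Z)-1$, so it preserves that flag whenever $\exp Z\in\G_y$.

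For fixed $t$, the set $\{y\mid W_t(y)=0\}$ is relatively compact. To see this, choose a compact identity neighbourhood $U$ with $UU^{-1}\subset\exp\{\|Z\|\leq e^{-t}\}$. If $W_t(y)=0$, then $yU$ has measure $m(U)$. A maximal family of such points $y_i$ with the sets $y_iU$ disjoint is therefore finite, and the sets $y_iUU^{-1}$ cover the set in question. By Step 1, one can now choose $T_n\to\infty$ so slowly that $\nu_n\{y\mid W_{T_n}(y)=0\}\to0$.

\medskip
\noindent\textbf{Step 3: an invariant measure on $\mathcal S$.}
Choose $y$ according to $\nu_n$ and, independently, $t$ uniformly in $[0,T_n]$. Let $\sigma_n$ be the law of $W_t(y)$, and let $\sigma$ be a weak limit point of the $\sigma_n$ on the compact space $\mathrm{Gr}(\mf g)$. By Step 2, $\sigma(\mathcal S)=1$.

Fix $g\in G$ and $c>0$ with $\|\Ad(g^{\pm1})\|\leq e^c$. Since $\G_{yg}=g^{-1}\G_yg$,
\[
W_{t+c}(y)\subset\Ad(g)W_t(yg)\subset W_{t-c}(y).
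\]
The subspace $W_t(y)$ decreases with $t$, and its dimension drops at most $\dim\mf g$ times. So the two outer spaces agree for all $t$ outside a set of length at most $2c\dim\mf g$. Hence $\Ad(g)W_t(yg)=W_t(y)$ with probability at least $1-2c\dim\mf g/T_n$. By Step 1, the law of $W_t(yg)$ is at total variation distance $o(1)$ from $\sigma_n$. It follows that $\sigma$ is $\Ad(g)$-invariant.

\medskip
\noindent\textbf{Step 4: the contradiction.}
Let $Z\in\mf g$ have $\ad Z$ nilpotent, and put $A:=\Ad(\exp Z)$. For every subspace $W$, the Pl\"ucker coordinates of $A^kW$ are polynomials in $k$, so $A^kW$ converges to an $A$-fixed subspace as $k\to\infty$. By Poincar\'e recurrence, $\sigma$-almost every $W$ equals this limit. Such a $W$ is preserved by $A$, and hence by $\ad Z$, which is a polynomial in $A$.

The span of all such $Z$ is an ideal that meets every simple factor of $\mf g$ non-trivially, because no factor is compact. So finitely many of them span $\mf g$, and $\sigma$-almost every $W$ is an ideal. An ideal that belongs to $\mathcal S$ is non-zero and solvable, since $\ad$ is faithful. This contradicts the semisimplicity of $\mf g$.
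\end{proof}

\end{document}
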